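# Dimension growth of modular simple modules via the Poisson formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov and Losev proved that the canonical basis in the K-theory of a Springer fibre is compatible with two-sided cell filtrations. They also proved that the cell of a basis element determines the degree in $p$ of the dimension of the corresponding simple module. We give a short proof of both statements. The first comes from a contractible complex of projective functors. The second comes from the Poisson integral formula, applied to the dimension polynomial and folded onto one Weyl chamber.

## 1. The theorem

Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $n\ge1$ with $N$ positive roots. Let $W$ be its Weyl group, $Q\subset X$ the root and weight lattices, and $E=X\otimes\mathbb R$, with the Killing form $(\,,)$. The affine Weyl group $W^a=W\ltimes Q$ acts on $E$, with open fundamental alcove $A$. Highest weights and central characters are shifted by $\rho$, so the Verma module $\Delta(y)$ and its simple quotient $L(y)$ have highest weight $y-\rho$.

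Fix a nilpotent $e\in\mathfrak g$ with Springer fibre $\mathcal B_e$. The complexified Grothendieck group $K_q=K_0(\operatorname{Coh}^{\mathbb C^\times}\mathcal B_e)$ is a module over the Hecke algebra $\mathcal H_q(W^a)$. It has Lusztig's canonical $\mathbb C[q^{\pm1}]$-basis $\mathfrak B$. Setting $q=1$ gives a $W^a$-module $K$ with basis $B$. We use the same letter for an element of $\mathfrak B$ and its image in $B$.

Fix a regular $\lambda\in X\otimes\mathbb Q$. A unique $u\in W^a$ moves $(1+t)\lambda$ into $A$ for all small $t>0$. Write
$$u\big((1+t)\lambda\big)=\lambda^\circ+t\nu .$$
Then $\lambda^\circ\in\overline A$, $\nu\in W\lambda$ and $\lambda^\circ-\nu\in Q$. The stabilizer $\Gamma=W_{[\lambda]}$ of $\lambda^\circ$ is a finite standard parabolic subgroup of $W^a$. Let $w_0$ be its longest element.

As in [BL, §2.3], $p$ runs over sufficiently large primes with $(p+1)\lambda\in Q$. Let $\mathbb F$ be an algebraically closed field of characteristic $p$, and $\chi$ the $p$-character corresponding to $e$. The integral weight
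$$\mu=p\lambda^\circ+\nu\in pA$$
represents the central character $\lambda$ modulo $p$. Localization at $\mu$ labels the simple $\mathfrak g_{\mathbb F}$-modules with this central character and $p$-character $\chi$ as $V_{\lambda,p}(b)$, $b\in B$.

Order the two-sided cells of $\Gamma$ as in [KL]. The smallest cell is $\{w_0\}$, and its family is the sign representation. Each cell $\mathbf c$ determines a nilpotent orbit $\mathbb O_{\mathbf c}$, recalled in (O2) below. Let $K_{\le\mathbf c}$ be the sum of the irreducible $\Gamma$-submodules of $K$ in the families of cells $\le\mathbf c$. Let $K_{q,\le\mathbf c}$ be the intersection of $K_q$ with the analogous sum of $\mathcal H_q(\Gamma)$-submodules of $\mathbb C(q)\otimes K_q$.

**Theorem** (Bezrukavnikov–Losev [BL, Theorem 1.1]).

1. *Each $K_{q,\le\mathbf c}$ is spanned by a subset of $\mathfrak B$.*
2. *Suppose $b\in\mathfrak B$ lies in $K_{q,\le\mathbf c}$ but not in $K_{q,\le\mathbf c'}$ for any $\mathbf c'<\mathbf c$. Then $\dim V_{\lambda,p}(b)$ is a polynomial in $p$ of degree $\frac12\dim\mathbb O_{\mathbf c}$.*

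### Previous work

The only earlier proof I know is that of [BL]. It obtains (1) by reducing Harish-Chandra bimodules and primitive ideals modulo $p$. Its proof of (2) has three further stages.

- It estimates the lengths of tensor products with large finite-dimensional modules, first for bimodules and then in characteristic $p$. This uses Duflo involutions and the rigidity of the tensor categories attached to cells.
- It treats $\chi=0$ by an argument of Etingof with contravariant forms and Jantzen filtrations, together with a separate upper bound.
- It degenerates a general $\chi$ to $0$, using the length estimates to show that the cell does not drop.

The later paper [BL2] gives Kazhdan–Lusztig type dimension formulas for equivariantly simple modules, and quotes the theorem from [BL]. Earlier, Anno, Bezrukavnikov and Mirković [ABM] observed that dimension polynomials are harmonic. They used this to study them in an alcove and on its faces of codimension one.

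### What is new

The contribution here is a simpler proof of the full theorem. All three stages above are replaced by one identity, formula (6). It gives the upper and lower bounds together, for every $\chi$. It also gives a positive formula, (7), for the leading coefficient.

Both parts use only one statement about reduction modulo $p$, Proposition 1. Its proof involves no primitive ideals, Duflo involutions or cell tensor categories.

Two ideas are retained from [BL]: letting the derived functor attached to a simple object in characteristic zero act in characteristic $p$, and the passage from $q=1$ to generic $q$. Lemma 2 is Joseph's construction of Goldie rank polynomials [Jo]. We prove what we need of each. No result proved in [BL] is used.

## 2. Quoted results

### Characteristic $p$

Let $\mathcal M$ be the category of finite-dimensional $\mathfrak g_{\mathbb F}$-modules with $p$-character $\chi$ and generalized central character $\lambda$. For a simple reflection $s\in W^a$, let $\Xi_s$ be the wall-crossing functor: translation from $\mu$ to the $s$-wall of $pA$, followed by the adjoint translation back.

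**(M1)** [BMR, §§5–7], [BMR2, §2], [BM, §5]. Localization identifies $K$ with $K_0(\mathcal M)\otimes\mathbb C$, and $B$ with the classes of the simple modules. The functor $\Xi_s$ acts by $1+s$.

**(M2)** [BM, §5.3], [BMR2, §2], [BR]. The module category has a graded version with Grothendieck group $K_q$, and $\mathfrak B$ consists of classes of graded lifts of the simple modules. Up to a unit of $\mathbb C[q^{\pm1}]$, the Hecke generator $T_s$ (or its inverse, according to convention) is induced by a functor on the graded derived category. On underlying $\mathfrak g_{\mathbb F}$-modules this functor is $M\mapsto\operatorname{Cone}(M\to\Xi_sM)$, the cone of the adjunction map.

**(M3)** [BMR, §§6.1–6.2], [ABM, Lemma 1, Proposition 1(a) and its proof]. There is a linear map $v\mapsto f_v$ from $K$ to polynomials of degree $\le N$ on $E$, independent of $p$, such that
$$\dim V_{\lambda,p}(b)=p^Nf_b(\mu/p)=p^Nf_b(\lambda^\circ+\nu/p).\tag{1}$$
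It has the following properties:

- $f_{wv}(wy)=f_v(y)$ for $w\in W^a$;
- each $f_v$ is killed by the Laplacian;
- $f_b>0$ on $A$ for each $b\in B$.

These properties have short explanations. The polynomial $f_v$ is the Euler characteristic of $v$ twisted by a variable line bundle. It is harmonic because the invariant quadratic form vanishes in the cohomology of the flag variety. Equivariance is the formula for $\dim\Xi_sM$. For $\eta\in X\cap pA$, the number $p^Nf_b(\eta/p)$ is the dimension of a module. So $f_b\ge0$ on $A$ by density, and $f_b>0$ by the minimum principle.

### Characteristic zero

Taking linear parts identifies $\Gamma$ with the integral Weyl group of $\nu$. Let $C\subset E$ be the open $\Gamma$-chamber containing $\nu$. The sets $A$ and $\lambda^\circ+C$ coincide near $\lambda^\circ$, so the simple reflections of $\Gamma$ correspond to the walls of $C$.

Define category $\mathcal O$ using the positive roots $\{\alpha:(\alpha,\nu)>0\}$. The block $\mathcal O_\nu$ of $\Delta(\nu)$ has finite global dimension. Its simple objects are $L_w=L(ww_0\nu)$, $w\in\Gamma$. Let $P_w$ be the projective cover of $L_w$.

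Let $c_w=\sum_x(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)\,x$ be the Kazhdan–Lusztig basis of $\mathbb Z\Gamma$. Define a basis $D_w$ and integers $a_{w,x}$ by
$$D_w=w_0c_{w^{-1}}=\sum_{x\in\Gamma}a_{w,x}\,x^{-1}.$$
Let $\{\pi_w\}$ be the basis dual to $\{D_w\}$ for the form in which the elements of $\Gamma$ are orthonormal. Thus
$$x^{-1}=\sum_{w\in\Gamma}a_{w,x}\,\pi_w\qquad(x\in\Gamma).\tag{2}$$

**(O1)** *The Kazhdan–Lusztig character formula* ([KL], [BB], [BK]; [S] for nonintegral weights). For every $y\in(\nu+X)\cap C$,
$$\operatorname{ch}L(ww_0y)=\sum_x a_{w,x}\operatorname{ch}\Delta(xy).$$

**(O2)** [Ja, Satz 10.9 and Chapters 14, 16]. The Gelfand–Kirillov dimension $d(w)$ of $L(ww_0y)$ is the same for all these $y$. If $z\le w$ in the two-sided preorder, then $d(z)\le d(w)$. For $w\in\mathbf c$, the associated variety of $\operatorname{Ann}L_w$ is by definition $\overline{\mathbb O}_{\mathbf c}$, and $d(w)=\frac12\dim\mathbb O_{\mathbf c}$.

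Let $Z$ be the centre of $U=U(\mathfrak g)$, let $\mathfrak m\subset Z$ be the maximal ideal of $\nu$, and put $U_j=U/\mathfrak m^jU$. A *projective functor* is a direct summand of a functor $V\otimes-$ on $Z$-finite modules, with $V$ finite-dimensional. Such functors are exact, are closed under composition, and preserve projectives in $\mathcal O$.

**(O3)** *Bernstein–Gelfand* [BG, §3].

- For each $w\in\Gamma$ there is a projective endofunctor $\theta_w$ of the category of modules with generalized central character $\nu$ such that $\theta_w\Delta(\nu)=P_w$. One can take $\theta_{w_0}$ to be the identity and $\theta_{sw_0}$ to be the wall-crossing functor of $s$. In particular $\pi_{w_0}=1$ and $\pi_{sw_0}=1+s$.
- On $K_0(\mathcal O)$, projective functors commute with the maps $[\Delta(y)]\mapsto[\Delta(xy)]$, $x\in W$.
- On projective functors restricted to $U_1$-modules, evaluation at $\Delta(\nu)$ is fully faithful. That is, natural transformations $\theta\to\theta'$ between the restrictions correspond bijectively to $\mathfrak g$-maps $\theta\Delta(\nu)\to\theta'\Delta(\nu)$.

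## 3. Projective functors modulo $p$

**Proposition 1.** *Let $b\in B$ and $w,z\in\Gamma$.*

*(a) The vector $\pi_wb$ is a nonnegative combination of elements of $B$.*

*(b) If $\pi_zD_w=0$, then $\pi_z$ kills every element of $B$ that occurs in $D_wb$.*

*Proof.* **Step 1: data in characteristic zero.** Identify $K_0(\mathcal O_\nu)$ with $\mathbb Z\Gamma$ by $[\Delta(x\nu)]=x^{-1}$. Then $[L_w]=D_w$ by (O1), and $[P_w]=\pi_w$ by BGG reciprocity. By (O3), $\theta_w$ acts as left multiplication by $\pi_w$. Full faithfulness gives the following data on $U_1$-modules.

(i) *Isomorphisms $\theta_z\theta_w\cong\bigoplus_x\theta_x^{\oplus n_{zw}^x}$, where $\pi_z\pi_w=\sum_xn_{zw}^x\pi_x$.* Indeed, $\theta_z\theta_w\Delta(\nu)$ is projective of class $\pi_z\pi_w$.

(ii) *For each $w$, a bounded complex $F_w$ of finite direct sums of the $\theta_x$, such that $F_w\Delta(\nu)$ is a projective resolution of $L_w$.* Replacing each $\theta_x$ by $\pi_x$ in the alternating sum of its terms gives $D_w$.

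(iii) *Whenever $\pi_zD_w=0$, a contracting homotopy of $\theta_zF_w$.* In this case $\theta_zL_w$ has class zero, so it is zero. Hence $\theta_zF_w\Delta(\nu)$ is a bounded exact complex of projectives. It is therefore contractible, and the homotopy lifts to the functors.

**Step 2: reduction.** Choose $k$ such that every $\theta_w$ sends $U_1$-modules to $U_k$-modules. A natural transformation $V\otimes-\to V'\otimes-$ on $U_j$-modules is a matrix in $\operatorname{Hom}(V,V')\otimes U_j$, subject to finitely many identities expressing $\mathfrak g$-linearity. On $U_k$-modules, each $\theta_w$ is the image of an idempotent matrix of this kind.

So the functors $\theta_w$, the defining property of $k$, and the data (i)–(iii) amount to finitely many matrices over $U$ and finitely many identities modulo $\mathfrak mU$ or $\mathfrak m^kU$. All of them are defined over a finitely generated subring of $\mathbb C$, which maps to $\mathbb F$ for $p\gg0$.

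Tensoring with the restricted module $V_{\mathbb F}$ preserves the $p$-character. We therefore obtain exact functors $\theta_w$, with values in $\mathcal M$, on the objects of $\mathcal M$ killed by $\mathfrak m^k$. The isomorphisms, complexes and homotopies of Step 1 persist on objects killed by $\mathfrak m$. These include all simple objects.

**Step 3: $\theta_w$ acts on $K$ by $\pi_w$.** By (i), the assignment $\pi_w\mapsto[\theta_w]$ is a representation of $\mathbb Z\Gamma$ on $K$. It suffices to compare it with the given representation on the generators $1+s$.

Choose $\nu'\in(\nu+X)\cap\overline C$ on the $s$-wall and on no other wall. Let $V$ be simple with extreme weight $\nu'-\nu$. Then
$$\theta_{sw_0}=\operatorname{pr}_\nu\big(V^*\otimes\operatorname{pr}_{\nu'}(V\otimes-)\big),$$
where $\operatorname{pr}$ denotes projection to a generalized central character. On $U_k$-modules the tensor products here are killed by fixed ideals of finite codimension in $Z$, so both projections are given by fixed elements of $Z$. For $p\gg0$ the finitely many central characters involved remain distinct, and these elements reduce to the corresponding projections modulo $p$.

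The integral weight $\mu+(\nu'-\nu)=p\lambda^\circ+\nu'$ lies on the $s$-wall of $pA$ and on no other. Thus $\theta_{sw_0}$ reduces to $\Xi_s$, which acts by $1+s$ by (M1).

**Step 4: conclusion.** Let $M=V_{\lambda,p}(b)$. Then $\pi_wb=[\theta_wM]$, which proves (a).

By (ii), $D_wb=\sum_i(-1)^i[H_i(F_wM)]$. If $\pi_zD_w=0$, then $\theta_zF_wM$ is acyclic by (iii). Since $\theta_z$ is exact, it kills every composition factor of every $H_i(F_wM)$. This proves (b). ∎

## 4. Proof of part (1)

**At $q=1$.** Let $J\subset\Gamma$ be closed downward in the two-sided preorder. Two-sided cells are stable under inversion, so
$$I=\operatorname{span}\{D_w:w\in J\}=\operatorname{span}\{c_w:w\in J\}.$$
This two-sided ideal of $\mathbb C\Gamma$ is the sum of the matrix blocks belonging to the families of the cells in $J$.

The form on $\mathbb R\Gamma$ is positive definite and invariant under left and right multiplication by $\Gamma$. Hence $I^\perp=\operatorname{span}\{\pi_z:z\notin J\}$ is the complementary two-sided ideal. It follows that $I^\perp I=0$ and
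$$IK=\sum_{\mathbf c\subset J}K_{\le\mathbf c}=\{v\in K:\ \pi_zv=0\text{ for all }z\notin J\}.\tag{3}$$

The space $IK$ is spanned by the vectors $D_wb$ with $w\in J$ and $b\in B$. By Proposition 1(b), every element of $B$ occurring in such a vector is killed by all $\pi_z$ with $z\notin J$. By (3), it lies in $IK$. So $IK$ is spanned by a subset of $B$. In particular, this holds for $K_{\le\mathbf c}$.

**For generic $q$.** We argue as in [BL, §4.1]. Let $K'\subset K_q$ be the span of those elements of $\mathfrak B$ whose specializations lie in $K_{\le\mathbf c}$.

For a simple module $M$, either $\Xi_sM=0$ or the adjunction map $M\to\Xi_sM$ is nonzero and hence injective. In both cases the cone has cohomology in a single degree. By (M2), the coefficients of $T_sb$ in $\mathfrak B$ are, up to a unit, Laurent polynomials with nonnegative coefficients. So a nonzero coefficient stays nonzero at $q=1$. Since $K_{\le\mathbf c}$ is $\Gamma$-stable, $K'$ is $\mathcal H_q(\Gamma)$-stable. (In the other convention, use the generators $T_s^{-1}$.)

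The free $\mathbb C[q^{\pm1}]$-modules $K'$ and $K_q/K'$ specialize to $K_{\le\mathbf c}$ and $K/K_{\le\mathbf c}$. Comparing characters shows that specialization preserves the multiplicities of irreducibles. Thus all constituents of $\mathbb C(q)\otimes K'$ lie in families $\le\mathbf c$, and no constituent of the quotient does. Since $K'$ is a direct summand of $K_q$ over $\mathbb C[q^{\pm1}]$, we get $K'=K_{q,\le\mathbf c}$. ∎

## 5. Proof of part (2)

For $w\in\Gamma$ put
$$m_w=N-d(w),\qquad h_{w,j}(y)=\sum_{x\in\Gamma}a_{w,x}\,(xy,\nu)^j,\qquad h_w=h_{w,m_w}.$$

**Lemma 2** (Joseph). *We have $h_{w,j}=0$ for $j<m_w$. The homogeneous polynomial $h_w$ is nonzero, and is nonnegative on $C$.*

*Proof.* Let $y\in(\nu+X)\cap C$ and $L=L(ww_0y)$. For $t>0$, (O1) gives
$$\sum_{j\ge0}\frac{t^j}{j!}h_{w,j}(y)=\Big(\prod_{(\alpha,\nu)>0}2\sinh\frac{t(\alpha,\nu)}2\Big)\cdot\sum_\eta\dim L_\eta\,\exp\big(t(\eta,\nu)\big).$$
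As $t\to0^+$, the product is asymptotic to a positive multiple of $t^N$.

The last sum is the Hilbert series, evaluated at $\exp(-t)$, of the cyclic $S(\mathfrak n^-)$-module $\operatorname{gr}L$. Here the variables have the positive rational degrees $(\alpha,\nu)$. This module has Krull dimension $d(w)$, so the sum is asymptotic to a positive multiple of $t^{-d(w)}$.

Therefore $h_{w,j}(y)=0$ for $j<m_w$, and $h_w(y)>0$. The polynomials are homogeneous and the rays through such $y$ are dense in $C$. The lemma follows. ∎

**Proposition 3.** *For every $b\in B$, the degree in $p$ of $\dim V_{\lambda,p}(b)$ is*
$$d=\max\{d(w):\pi_wb\ne0\}.$$

*Proof.* The set is nonempty because $\pi_{w_0}=1$. Put $g_v(y)=f_v(\lambda^\circ+y)$. By (1), we must show that $g_b(t\nu)$ vanishes to order exactly $m=N-d$ at $t=0$.

Let $S\subset E$ be the sphere of radius $r$ about $0$, with $r$ so small that $\lambda^\circ+(S\cap C)\subset A$. Let $\sigma$ be the uniform probability measure on $S$. Since $g_b$ is harmonic, the Poisson formula [ABR, Chapter 1] gives, for small $t$,
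$$g_b(t\nu)=\int_S\Pi_t(y)\,g_b(y)\,d\sigma(y),\qquad 
\Pi_t(y)=\frac{r^{n-2}\,(r^2-t^2|\nu|^2)}{\big(r^2+t^2|\nu|^2-2t(y,\nu)\big)^{n/2}}.$$
For $n=1$ this is linear interpolation between the two points of $S$. The binomial series gives, uniformly for $y\in S$ and small $t$,
$$\Pi_t(y)=\sum_{j\ge0}\gamma_j(t)\,t^j\,(y,\nu)^j,\qquad \gamma_j(0)=\frac{n(n+2)\cdots(n+2j-2)}{j!\,r^{2j}}>0.\tag{4}$$
The functions $\gamma_j$ are analytic near $0$ and independent of $y$, and $\gamma_0(0)=1$.

Up to measure zero, $S$ is the disjoint union of the sets $x(S\cap C)$, $x\in\Gamma$. By equivariance and (2),
$$g_b(xy)=g_{x^{-1}b}(y)=\sum_wa_{w,x}\,g_{\pi_wb}(y).\tag{5}$$
Folding the integral onto $S\cap C$ therefore gives
$$\boxed{\;g_b(t\nu)=\sum_{w\in\Gamma}\int_{S\cap C}\Big(\sum_{x\in\Gamma}a_{w,x}\,\Pi_t(xy)\Big)\,g_{\pi_wb}(y)\,d\sigma(y).\;}\tag{6}$$

By (4) and Lemma 2, the inner sum is $\gamma_{m_w}(0)\,h_w(y)\,t^{m_w}+O(t^{m_w+1})$, uniformly in $y$. The function $h_w$ is nonnegative on $S\cap C$ and positive on a nonempty open subset of it.

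If $\pi_wb=0$, the $w$-th term of (6) vanishes. Otherwise $g_{\pi_wb}>0$ on $S\cap C$, by Proposition 1(a) and (M3). The $w$-th term is then a positive multiple of $t^{m_w}$ plus $O(t^{m_w+1})$. Leading terms cannot cancel, so the order of vanishing is $\min\{m_w:\pi_wb\ne0\}=m$. ∎

The same computation gives the coefficient of $p^d$ in $\dim V_{\lambda,p}(b)$:
$$\gamma_m(0)\sum_{w:\ d(w)=d}\ \int_{S\cap C}h_w(y)\,f_{\pi_wb}(\lambda^\circ+y)\,d\sigma(y).\tag{7}$$

**End of the proof.** Let $b$ and $\mathbf c$ be as in part (2). By Section 4, $b$ lies in $K_{\le\mathbf c}$ and in no $K_{\le\mathbf c'}$ with $\mathbf c'<\mathbf c$. By (3), $\pi_wb=0$ unless the cell of $w$ is $\le\mathbf c$.

Suppose that also $\pi_wb=0$ for all $w\in\mathbf c$. Then (3) puts $b$ in $\sum_{\mathbf c'<\mathbf c}K_{\le\mathbf c'}$. Each summand is spanned by a subset of $B$, so $b$ lies in one of them, a contradiction.

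Hence $\pi_wb\ne0$ for some $w\in\mathbf c$. By (O2), the maximum in Proposition 3 equals $\frac12\dim\mathbb O_{\mathbf c}$. ∎

## References

[ABM] R. Anno, R. Bezrukavnikov, I. Mirković, *Stability conditions for Slodowy slices and real variations of stability*, Mosc. Math. J. 15 (2015), 187–203.

[ABR] S. Axler, P. Bourdon, W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.

[BB] A. Beilinson, J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris 292 (1981), 15–18.

[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980), 245–285.

[BK] J.-L. Brylinski, M. Kashiwara, *Kazhdan–Lusztig conjecture and holonomic systems*, Invent. Math. 64 (1981), 387–410.

[BL] R. Bezrukavnikov, I. Losev, *On dimension growth of modular irreducible representations of semisimple Lie algebras*, in *Lie Groups, Geometry, and Representation Theory*, Birkhäuser, 2018; arXiv:1708.01385.

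[BL2] R. Bezrukavnikov, I. Losev, *Dimensions of modular irreducible representations of semisimple Lie algebras*, J. Amer. Math. Soc. 36 (2023); arXiv:2005.10030.

[BM] R. Bezrukavnikov, I. Mirković, *Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution*, Ann. of Math. 178 (2013), 835–919.

[BMR] R. Bezrukavnikov, I. Mirković, D. Rumynin, *Localization of modules for a semisimple Lie algebra in prime characteristic*, Ann. of Math. 167 (2008), 945–991.

[BMR2] R. Bezrukavnikov, I. Mirković, D. Rumynin, *Singular localization and intertwining functors for reductive Lie algebras in prime characteristic*, Nagoya Math. J. 184 (2006), 1–55.

[BR] R. Bezrukavnikov, S. Riche, *Affine braid group actions on derived categories of Springer resolutions*, Ann. Sci. Éc. Norm. Supér. 45 (2012), 535–599.

[Ja] J. C. Jantzen, *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

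[Jo] A. Joseph, *Goldie rank in the enveloping algebra of a semisimple Lie algebra, II*, J. Algebra 65 (1980), 284–306.

[KL] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[S] W. Soergel, *Kategorie $\mathcal O$, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe*, J. Amer. Math. Soc. 3 (1990), 421–445.
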